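\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{palatino}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\K}{\mathbf{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cdga}{\mathsf{CDGA}}
\newcommand{\dga}{\mathsf{DGA}}
\newcommand{\ucdga}{\mathsf{CDGA}^u}
\newcommand{\udga}{\mathsf{DGA}^u}
\newcommand{\dgla}{\mathsf{DGLA}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\ho}[1]{\mathrm{Ho}(#1)}
\newcommand{\rmap}[1]{\mathbf{R}\mathrm{map}_{#1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{Homotopies of commutative dg algebra maps descend along module retractions}
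\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos, Petersen, Robert-Nicoud and Wierstra proved that, in characteristic zero, the map from a derived mapping space of commutative dg algebras to the corresponding mapping space of associative dg algebras is injective on components and on all homotopy groups. We give a short proof, for unital and non-unital algebras, without boundedness or finiteness hypotheses. It has two steps. An associative homotopy between two maps splits their target, as a module, off their commutative homotopy coequalizer; and a map with a module retraction is a monomorphism in the homotopy category. Neither step uses Koszul duality or Maurer--Cartan theory. The second step also yields the companion theorem on enveloping algebras of dg Lie algebras.
\end{abstract}

\maketitle

\section{Commutative and associative homotopies}

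\begin{para}
Whether two homomorphisms of commutative rings are equal has nothing to do with commutativity. Whether two maps of commutative dg algebras are \emph{homotopic} might well depend on it. An associative homotopy is defined on a cylinder over a non-commutative resolution of the source, and there is no evident way to turn it into a commutative one.
\end{para}

\begin{para}
Fix a field $\K$ of characteristic zero. Write $\cdga$ and $\dga$ for the categories of non-unital commutative and associative dg algebras over $\K$, and $\ucdga$ and $\udga$ for the unital versions. Write $\ho\cat$ for the localization of $\cat$ at the quasi-isomorphisms, and $\rmap\cat$ for its derived mapping spaces. Forgetting commutativity does create new morphisms in the homotopy category. In an example of Lurie, recorded in \cite{amrani}, the source is $\K[x,y]$: its associative resolution has an extra generator killing $xy-yx$, and in a commutative target this generator can be sent to any cycle of the right degree. But Campos, Petersen, Robert-Nicoud and Wierstra showed that distinct morphisms stay distinct.
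\end{para}

\begin{thm}[{\cite[Theorem 1.5]{embeds}}]\label{faithful}
Two parallel morphisms of $\ho\cdga$ with the same image in $\ho\dga$ are equal. The same holds for $\ho\ucdga$ and $\ho\udga$.
\end{thm}

\begin{para}
They obtained this as the $\pi_0$ part of a statement about mapping spaces.
\end{para}

\begin{thm}[{\cite[Theorem 1.7]{embeds}}]\label{spaces}
For all $A$ and $B$ in $\cdga$, respectively in $\ucdga$, the map
\[
\rmap\cdga(A,B)\longrightarrow\rmap\dga(A,B),\qquad\text{respectively}\qquad
\rmap\ucdga(A,B)\longrightarrow\rmap\udga(A,B),
\]
is injective on $\pi_0$, and on $\pi_n$ for every $n\geq1$ and every basepoint.
\end{thm}

\begin{para}
Injectivity on higher homotopy groups goes back to Amrani \cite{amrani}, who split the induced map of loop spaces for augmented algebras. Related results compare objects instead of morphisms: Saleh \cite{saleh} showed that associative formality implies commutative formality, and \cite{acta} extends this to arbitrary quasi-isomorphism types.

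The only earlier proof of Theorem~\ref{faithful} that we know is the one in \cite{embeds}. It identifies both mapping spaces with Maurer--Cartan spaces of complete convolution Lie algebras, which are curved in the unital case. This identification rests on the Dupont contraction and homotopy transfer. A dual Poincar\'e--Birkhoff--Witt theorem then gives a filtered module retraction from one Lie algebra onto the other, and the proof ends with \cite[Theorem 1.7]{acta}, which builds a gauge equivalence from such a retraction by a convergent infinite process.
\end{para}

\begin{para}
The purpose of this paper is to prove both theorems without any of these ingredients. We keep one idea from \cite{acta,embeds}, namely that a \emph{module} retraction should force injectivity. We apply it to the target algebra itself, where it takes a few lines to prove. Let $\dgla$ be the category of dg Lie algebras.
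\end{para}

\begin{thm}\label{criterion}
Let $\cat$ be $\cdga$, $\ucdga$ or $\dgla$, and let $i\colon B\to T$ be a morphism in $\cat$. Suppose that there is a morphism of $B$-modules $r\colon T\to B$ with $ri=\id_B$. Then $i$ is a monomorphism in $\ho\cat$.
\end{thm}

\begin{para}
The reason is that, up to quasi-isomorphism, every path in $T$ with endpoints in $B$ is a loop. To use this, we need an extension $T$ of $B$ in which two given maps become homotopic. There is a universal one, their homotopy coequalizer. Asking for an \emph{algebra} retraction of it onto $B$ would just be asking for a commutative homotopy. A \emph{module} retraction is much less, and an associative homotopy provides one.
\end{para}

\begin{prop}\label{splitting}
Let $f,g\colon A\to B$ be morphisms in $\cat=\cdga$, respectively $\cat=\ucdga$, which are equal in $\ho\dga$, respectively $\ho\udga$. Then there is a morphism $i\colon B\to T$ in $\cat$ which has a $B$-module retraction and satisfies $if=ig$ in $\ho\cat$.
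\end{prop}

\begin{para}\label{deduction}
Theorem~\ref{faithful} follows at once. After replacing the source by a cofibrant algebra, we may represent the two morphisms by maps of algebras $f,g\colon A\to B$. Proposition~\ref{splitting} gives $if=ig$ in $\ho\cat$, and Theorem~\ref{criterion} lets us cancel $i$. Theorem~\ref{spaces} is in turn a formal consequence of Theorem~\ref{faithful}, applied to the tensor product of $B$ with the polynomial forms on a sphere.
\end{para}

\begin{para}
Theorem~\ref{criterion} also gives the companion result on the universal enveloping algebra functor $U$.
\end{para}

\begin{thm}[{\cite[Theorem 1.25]{embeds}}]\label{lie}
For all dg Lie algebras $\g$ and $\h$, the map $\rmap\dgla(\g,\h)\to\rmap\dga(U\g,U\h)$ is injective on $\pi_0$, and on $\pi_n$ for every $n\geq1$ and every basepoint.
\end{thm}

\begin{para}
Theorem~\ref{criterion} is proved in Section~\ref{sec:paths}. Proposition~\ref{splitting} is proved for unital algebras in Section~\ref{sec:retraction} and for non-unital ones in Section~\ref{sec:nonunital}. Sections~\ref{sec:spaces} and~\ref{sec:lie} deduce Theorems~\ref{spaces} and~\ref{lie}. We do not consider the extension to other Koszul operads stated in \cite[Theorem 1.30]{embeds}.
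\end{para}

\begin{para}\label{conventions}
Complexes are unbounded, modules are dg modules, and Koszul signs are understood. Each of the five categories of algebras above is a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite[Section 4]{hinich}. In particular every object is fibrant. So if $A$ is cofibrant, every morphism $A\to B$ in the homotopy category is represented by a map of algebras. Two maps represent the same morphism if and only if they are homotopic, and this may be tested with any chosen cylinder object for $A$ or any chosen path object for $B$ \cite[Section 1.2]{hovey}.
\end{para}

\section{On paths with endpoints in a subalgebra}\label{sec:paths}

\begin{para}\label{interval}
Let $\Omega_1=\K[t]\oplus\K[t]\,dt$ be the algebra of polynomial forms on the interval. For any algebra $T$, the algebra $T\otimes\Omega_1$ with its two evaluation maps $\ev_0,\ev_1$ is a path object for $T$. Let $J\subset\Omega_1$ consist of the forms killed by both evaluations. The inclusions
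\[
\K\subset\Omega_1\qquad\text{and}\qquad\K\,dt\subset J
\]
are quasi-isomorphisms. For the second, note that $d$ maps the polynomials vanishing at $0$ and $1$ bijectively onto the $1$-forms of integral zero.
\end{para}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Identify $B$ with its image and put $M=\ker r$, so that $T=B\oplus M$ as $B$-modules. The paths with both endpoints in $B$ form a dg subalgebra
\[
E=\{\omega\in T\otimes\Omega_1:\ev_0(\omega),\ev_1(\omega)\in B\}=(B\otimes\Omega_1)\oplus(M\otimes J).
\]
Inside it, consider the subcomplex
\[
D=B\oplus M\,dt.
\]
This is a subalgebra, because $M$ is a $B$-module and $dt\cdot dt=0$. The inclusion $D\subset E$ is a quasi-isomorphism by \S\ref{interval}. The maps $\ev_0,\ev_1\colon E\to B$ agree on $D$, so \emph{they are equal in $\ho\cat$}.

Now let $A$ be cofibrant, and let $f,g\colon A\to B$ satisfy $if=ig$ in $\ho\cat$. Choose a homotopy $H\colon A\to T\otimes\Omega_1$ from $if$ to $ig$. It takes values in $E$, and therefore $f=\ev_0H=\ev_1H=g$ in $\ho\cat$.
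\end{proof}

\begin{rem}
When $B=\K$ and $r$ is an augmentation, $D\simeq E$ is the familiar computation which shows that a suspension is rationally formal with trivial products; see \cite[Section 13]{fht}, and \cite{heutsland} for a version for $\mathbb E_n$-algebras. The point here is that the computation works relative to $B$, and that $r$ need not be multiplicative.
\end{rem}

\section{Construction of a module retraction}\label{sec:retraction}

\begin{para}\label{modules}
All algebras in this section are unital. We use two standard facts from \cite[Section 3]{hinich}. First, the modules over a dg algebra $S$ form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations, in which $S$ is cofibrant. Second, if $S\to R$ is a quasi-isomorphism of dg algebras and $P$ is a cofibrant $S$-module, then $P\to R\otimes_SP$ is a quasi-isomorphism. The next lemma is also standard (compare \cite[Section 14]{fht}).
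\end{para}

\begin{lem}\label{factor}
Every morphism $R\to A$ in $\ucdga$ factors in $\ucdga$ as $R\to C\to A$, where $R\to C$ is a cofibration of $R$-modules and $C\to A$ is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
The small object argument gives a surjective quasi-isomorphism $C\to A$, where $C$ is the union of algebras $R=C_0\subset C_1\subset\cdots$ with $C_{n+1}=C_n\otimes\Sym(V_n)$ and $dV_n\subset C_n$. Filter $C_{n+1}$ by polynomial degree in $V_n$. Each stage of this filtration arises from the previous one by attaching cones on shifts of the module $C_n$. By induction $C_n$ is a cofibrant $R$-module, so $C_n\to C_{n+1}$ is a cofibration of $R$-modules.
\end{proof}

\begin{para}\label{coequalizer}
Let $f,g\colon A\to B$ be morphisms in $\ucdga$. Put $R=A\otimes A$, and make $B$ an $R$-algebra by $a\otimes a'\mapsto f(a)g(a')$. Apply Lemma~\ref{factor} to the multiplication of $A$ to get $R\to C\xrightarrow{p}A$, and define
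\[
T=B\otimes_RC,\qquad i\colon B\to T,\quad i(b)=b\otimes1.
\]
The two tensor factors of $R$ give maps $i_0,i_1\colon A\to C$. Both are sections of the quasi-isomorphism $p$, so they are equal in $\ho\ucdga$. Their composites with $C\to T$ are $if$ and $ig$. Hence $if=ig$ in $\ho\ucdga$.

If $\mu\colon C\to B$ is a morphism of $R$-modules with $\mu(1)=1$, then $r(b\otimes c)=b\,\mu(c)$ is a $B$-module retraction of $i$. It remains to construct $\mu$ from an associative homotopy.
\end{para}

\begin{proof}[Proof of Proposition~\ref{splitting} for unital algebras]
In $\udga$, choose a surjective quasi-isomorphism $q\colon Q\to A$ with $Q$ cofibrant, and a cylinder $j_0,j_1\colon Q\to Z$ whose projection $Z\to Q$ is surjective. Let $\pi\colon Z\to A$ be this projection followed by $q$. By hypothesis there is a homotopy $h\colon Z\to B$ from $fq$ to $gq$. We will use only that $q$ and $\pi$ are surjective quasi-isomorphisms and that
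\begin{equation}\label{data}\tag{$\ast$}
\pi j_0=\pi j_1=q,\qquad hj_0=fq,\qquad hj_1=gq.
\end{equation}

Put $S=Q\otimes Q^{\mathrm{op}}$. The map $q\otimes q\colon S\to R$ is a surjective quasi-isomorphism of dg algebras, through which $S$ acts on $A$ and on $B$. Let $S$ act on $Z$ by $j_0$ on the left and $j_1$ on the right. By \eqref{data}, both $\pi$ and $h$ are $S$-linear.

Factor the $S$-linear map $S\to Z$, $1\mapsto1$, as a cofibration $S\to P$ followed by a surjective quasi-isomorphism $P\to Z$. Composing $P\to Z$ with $\pi$ and with $h$, and extending scalars, we obtain morphisms of $R$-modules
\[
\alpha\colon R\otimes_SP\longrightarrow A\qquad\text{and}\qquad\beta\colon R\otimes_SP\longrightarrow B.
\]
Both send $1\otimes e$ to $1$, where $e\in P$ is the image of $1\in S$. The composite of $P\to R\otimes_SP$ with $\alpha$ is the surjective quasi-isomorphism $P\to Z\to A$. As $P$ is cofibrant, \S\ref{modules} shows that $\alpha$ is a surjective quasi-isomorphism too. Since $R\to C$ is a cofibration of $R$-modules, there is a lift $\ell$ in the diagram
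\[
\begin{tikzcd}[column sep=large]
R \arrow[r,"1\mapsto1\otimes e"] \arrow[d] & R\otimes_SP \arrow[d,"\alpha"] \arrow[r,"\beta"] & B\\
C \arrow[r,"p"'] \arrow[ur,dashed,"\ell"] & A. &
\end{tikzcd}
\]
Then $\mu=\beta\ell$ is a morphism of $R$-modules with $\mu(1)=1$, as required in \S\ref{coequalizer}.
\end{proof}

\begin{rem}
The proof above is a form of the principle that homotopic maps define equivalent bimodules, familiar from derived Morita theory \cite{toen}. Although we do not need it, there is also a concrete description. One can take $C$ to be the two-sided bar construction of $A$ with the shuffle product. Then $T$ is the Hochschild chain complex of $A$ with coefficients in $B$, made a bimodule through $f$ and $g$. An $\mathsf A_\infty$-homotopy $(h_n)_{n\geq1}$ between $f$ and $g$ gives the retraction $b\otimes[a_1|\cdots|a_n]\mapsto\pm\, b\,h_n(a_1,\dots,a_n)$, where $h_0=1$.
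\end{rem}

\section{The non-unital case}\label{sec:nonunital}

\begin{para}
For a non-unital algebra $A$, let $A_+=\K\oplus A$ be its unitalization, with augmentation $\varepsilon$. We run the construction of Section~\ref{sec:retraction} on unitalizations and check that it respects augmentations.
\end{para}

\begin{proof}[Proof of Proposition~\ref{splitting} for non-unital algebras]
Choose the resolution $Q$, the cylinder $Z$ and the homotopy $h$ in $\dga$, and then adjoin units to them. This gives data \eqref{data} for $f_+,g_+\colon A_+\to B_+$ with the additional property that $\varepsilon h=\varepsilon\pi$, since both sides are the augmentation of $Z_+$. Construct $C$, $T$ and $\mu$ from these data as before.

The maps $\varepsilon\beta$ and $\varepsilon\alpha$ agree on the image of $P$, which is all of $R\otimes_SP$ because $S\to R$ is onto. Therefore
\[
\varepsilon\mu=\varepsilon\beta\ell=\varepsilon\alpha\ell=\varepsilon p.
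\]
Augment $C$ by $\varepsilon p$, and augment $T=B_+\otimes_RC$ by $b\otimes c\mapsto\varepsilon(b)\,\varepsilon p(c)$. The maps $i$, $i_0$, $i_1$, $p$ and $C\to T$ then preserve augmentations, and by the displayed equation so does $r$. Restrict all of them to augmentation ideals, and write $\overline T$ for that of $T$. We obtain a morphism $i\colon B\to\overline T$ in $\cdga$ with a $B$-module retraction. The restrictions of $i_0$ and $i_1$ are still sections of the same quasi-isomorphism, so $if=ig$ in $\ho\cdga$.
\end{proof}

\begin{para}
By \S\ref{deduction}, this completes the proof of Theorem~\ref{faithful}.
\end{para}

\section{Mapping spaces of algebras}\label{sec:spaces}

\begin{para}\label{forms}
Let $\Omega(X)$ be the algebra of polynomial forms with coefficients in $\K$ on a simplicial set $X$, and let $\Omega_n=\Omega(\Delta^n)$. The functor $\Omega$ takes colimits to limits, inclusions to surjections, and weak equivalences to quasi-isomorphisms \cite{bg}. If $\cat$ is any of our five categories and $A$ is cofibrant, then $\rmap\cat(A,B)$ is the Kan complex $\hom_\cat(A,B\otimes\Omega_\bullet)$ \cite[Section 4.8]{hinich}. We write $[X,Y]$ for the set of free homotopy classes of maps of simplicial sets.
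\end{para}

\begin{lem}\label{cotensor}
For $A$ cofibrant and $X$ a finite simplicial set, there is a natural bijection
\[
[X,\rmap\cat(A,B)]\cong\hom_{\ho\cat}(A,B\otimes\Omega(X)).
\]
\end{lem}

\begin{proof}
Simplicial maps $X\to\hom_\cat(A,B\otimes\Omega_\bullet)$ are the same as morphisms $A\to B\otimes\Omega(X)$. Indeed, this holds for simplices, and both sides take finite colimits in $X$ to limits. The same applies to $X\times\Delta^1$. By \S\ref{forms}, $B\otimes\Omega(X\times\Delta^1)$ is a path object for $B\otimes\Omega(X)$, so the two homotopy relations correspond.
\end{proof}

\begin{lem}\label{free}
Let $Y\to Y'$ be a map of Kan complexes such that $[X,Y]\to[X,Y']$ is injective for every finite $X$. Then it is injective on $\pi_0$, and on $\pi_n$ for every $n\geq1$ and every basepoint.
\end{lem}

\begin{proof}
For $\pi_0$, take $X=\Delta^0$. For $n\geq1$, take $X=\Delta^n/\partial\Delta^n$, and let $\gamma\colon X\to Y$ represent an element of the kernel on $\pi_n$ at a vertex $y$. Then $\gamma$ and the constant map at $y$ have the same image in $[X,Y']$, so they are freely homotopic in $Y$. Thus the class of $\gamma$ lies in the $\pi_1(Y,y)$-orbit of the identity element of $\pi_n(Y,y)$, and is therefore trivial.
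\end{proof}

\begin{proof}[Proof of Theorem~\ref{spaces}]
We may assume that $A$ is cofibrant as a commutative algebra. Let $q\colon Q\to A$ be an associative cofibrant replacement. The map in the theorem is precomposition with $q$. By Lemma~\ref{cotensor}, applying $[X,-]$ to it, for $X$ finite, gives the forgetful map
\[
\hom_{\ho\cdga}(A,B\otimes\Omega(X))\longrightarrow\hom_{\ho\dga}(Q,B\otimes\Omega(X))\cong\hom_{\ho\dga}(A,B\otimes\Omega(X)),
\]
or its unital version. This is injective by Theorem~\ref{faithful}, and Lemma~\ref{free} applies.
\end{proof}

\section{Enveloping algebras}\label{sec:lie}

\begin{para}
As in \cite{embeds}, the retraction in the Lie case comes from the classical Poincar\'e--Birkhoff--Witt theorem: symmetrization is a natural isomorphism of $\h$-modules from the symmetric algebra of $\h$ to its enveloping algebra, for the adjoint actions \cite[Section 1.3.7]{dm}. Hence $U$ preserves quasi-isomorphisms, and the morphism of dg Lie algebras $\h\to U\h$ has an $\h$-module retraction. We let $U\h$ denote the augmentation ideal of the enveloping algebra. The proof is the same for the unital enveloping algebra, with $\udga$ in place of $\dga$.
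\end{para}

\begin{proof}[Proof of Theorem~\ref{lie}]
We may assume that $\g$ is cofibrant. Then $U\g$ is cofibrant, since the right adjoint of $U$ preserves surjective quasi-isomorphisms. By adjunction,
\[
\rmap\dga(U\g,U\h)=\hom_\dga(U\g,U\h\otimes\Omega_\bullet)=\hom_\dgla(\g,U\h\otimes\Omega_\bullet)=\rmap\dgla(\g,U\h),
\]
and the map in the theorem is the one induced by $\h\to U\h$. For every finite $X$, the morphism $\h\otimes\Omega(X)\to U\h\otimes\Omega(X)$ has a module retraction, so it is a monomorphism in $\ho\dgla$ by Theorem~\ref{criterion}. Lemmas~\ref{cotensor} and~\ref{free} finish the proof.
\end{proof}

\end{document}
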